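# All the Lipschitz–Killing curvatures of rotation space random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler, Subag and Taylor found the two highest Lipschitz–Killing curvatures of the rotation space random field on $\mathbb R^N$. We find all of them, for every $N$ and every spherically symmetric kernel, and hence the exact expected Euler characteristic at every level. Each curvature is a linear combination of the Euclidean intrinsic volumes of the spatial search region. The coefficients of its volume and Euler characteristic are elementary functions of the scale limits. Every other coefficient is a one-dimensional integral of an elementary function, whatever the value of $N$. For the Gaussian kernel in three dimensions we write out the whole volume term.

## 1. Introduction

To detect a signal of unknown position and shape, one can smooth the data with a family of filters and take the largest response. Siegmund and Worsley [14] studied this statistic when the filters differ in position and width, which gives the *scale space* field. Shafie, Sigal, Siegmund and Worsley [13] allowed ellipsoidal filters of arbitrary orientation, which gives the *rotation space* field. Using computer algebra, they found the expected Euler characteristic of its excursion sets for $N=2$. The motivating fMRI data, however, are three-dimensional.

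By the Gaussian kinematic formula (GKF) [2, 16], this expectation is determined by the Lipschitz–Killing curvatures (LKCs) $\mathcal L_0,\dots,\mathcal L_D$ of a parameter space of dimension $D=N+N(N+1)/2$. Adler, Subag and Taylor [1] computed every LKC for scale space. For rotation space they obtained $\mathcal L_D$ and $\mathcal L_{D-1}$, and left the rest open. As far as we know, theirs is still the best result for $N\ge3$.

This paper computes the rest. Unlike the top two, these involve the curvature tensor and the second fundamental forms of all the strata of the parameter space. We first use invariance under rigid motions to separate the spatial region from the set of filters. We then encode the curvature and all the second fundamental forms in one sparse Gaussian matrix, indexed by the edges of a graph on $N+1$ vertices. This turns the sum over strata into an eigenvalue integral, which Pfaffians reduce to at most one quadrature.

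Section 2 states the results, and Section 3 relates them to exceedance probabilities. Sections 4–7 contain the proofs. Section 8 treats $N=3$.

## 2. Rotation space fields, the GKF and the main results

### 2.1. Rotation space fields

Let $W$ be Gaussian white noise on $\mathbb R^N$. Let $h$ be a spherically symmetric $C^2$ kernel with $\int h^2=1$ and $(1+|u|)\nabla h\in L^2$. The rotation space field is
$$
f(t,S)=|S|^{1/4}\int h\big(S^{1/2}(t-u)\big)\,dW(u),\qquad (t,S)\in\mathbb R^N\times\mathrm{Sym}_N^+,
$$
where $\mathrm{Sym}_N^+$ is the set of positive definite matrices and $|S|=\det S$. The usual search region is $T\times\mathbb S$, where $T\subset\mathbb R^N$ and
$$
\mathbb S=\{S:\sigma_2^{-2}I\le S\le\sigma_1^{-2}I\},\qquad 0<\sigma_1<\sigma_2 .
$$
Put $K=N(N+1)/2$, $L=\log(\sigma_2/\sigma_1)$ and
$$
\gamma=\frac1N\int|\nabla h|^2,\qquad
\beta=\frac{2}{N(N+2)}\int|u|^2|\nabla h|^2,\qquad
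\alpha=\frac12-\frac1{4\beta},\qquad
\varepsilon=\frac{\alpha}{1+N\alpha}.
$$
We shall see that $1+N\alpha>0$. The Gaussian kernel $\pi^{-N/4}e^{-|u|^2/2}$ has $\gamma=\beta=1/2$ and $\alpha=\varepsilon=0$.

### 2.2. Regularity conditions

Call a subset of $\mathbb R^N$ or $\mathrm{Sym}_N^+$ *admissible* if it is compact, has positive reach, and carries a finite $C^2$ Whitney stratification. Compact domains with $C^2$ boundary are admissible, and so are convex polytopes. The convex set $\mathbb S$ is admissible, with strata given by the multiplicities of the eigenvalues $\sigma_2^{-2}$ and $\sigma_1^{-2}$ [1, Section 7.1].

A set of matrices is *orthogonally invariant* if it is preserved by all maps $S\mapsto QSQ'$ with $Q\in O(N)$.

### 2.3. The Gaussian kinematic formula

Write $\mathcal L_n$ for LKCs in the induced metric $g(Y,Y)=\operatorname{Var}(Yf)$, and $\mathcal L_n^E$ for Euclidean ones. Under the smoothness and nondegeneracy conditions of [1, Section 2.4], the GKF gives
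$$
\mathbb E\,\chi\big(M\cap\{f\ge u\}\big)=\sum_n(2\pi)^{-n/2}\mathcal L_n(M)\,\mathrm{He}_{n-1}(u)\varphi(u). \tag{2.1}
$$
Here $\varphi$ is the standard normal density, the $\mathrm{He}_n$ are the monic Hermite polynomials, and $\mathrm{He}_{-1}(u)\varphi(u)=\int_u^\infty\varphi$.

### 2.4. Main results

The first theorem holds for any invariant set of filters.

**Theorem 2.1.** *Let $B\subset\mathrm{Sym}_N^+$ be admissible, with orthogonally invariant strata. There are real polynomials $F_i(x;B)$, $0\le i\le N$, such that, for every admissible $T\subset\mathbb R^N$,*
$$
\sum_{n}\Big(\frac{x}{\sqrt{2\pi\beta}}\Big)^n\mathcal L_n(T\times B)
=\sum_{i=0}^N\Big(\frac{\gamma}{2\pi\beta}\Big)^{i/2}\mathcal L_i^E(T)\,F_i(x;B). \tag{2.2}
$$
*The polynomial $F_i$ has degree at most $i+\dim B$, depends on the kernel only through $\alpha$, and is given by (5.6)–(5.7).*

To evaluate $F_i(x)=F_i(x;\mathbb S)$ we need some notation. Given $y_1<\dots<y_N$, let $s_a$ be the point of $[-\log\sigma_2,-\log\sigma_1]$ nearest to $y_a$. Call the index $a$ *free* if $y_a$ is interior to this interval. Put
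$$
p_a=y_a-s_a,\qquad \lambda_a=e^{2s_a},\qquad
\Delta(y)=\prod_{\substack{a<b\\ s_a\ne s_b}}\sinh(s_b-s_a)\prod_{\substack{a<b\\ s_a=s_b}}(p_b-p_a).
$$

Let $\mathcal E$ be the graph on $\{1,\dots,N\}$ with an edge $ab$ whenever $s_a\ne s_b$, and a loop $aa$ at each free $a$. We identify a graph with its set of edges, loops included. For $I\subset\{1,\dots,N\}$, add a vertex $0$ and let $\mathcal E_I=\mathcal E\cup\{0a:a\in I\}$.

Take independent standard normal variables $z$ and $\omega_{ab}=-\omega_{ba}$, $0\le a<b\le N$. For $\zeta\in\mathbb R^N$, define a matrix with rows and columns indexed by $\mathcal E_I$:
$$
H_I=\operatorname{diag}(d_e)+\alpha x\,\ell\ell'+A. \tag{2.3}
$$
Here $\ell$ is the indicator vector of the loops, and, for distinct $a,b\ge1$,
$$
d_{aa}=x,\qquad d_{ab}=x+(p_b-p_a)\coth(s_b-s_a),\qquad
d_{0a}=x+p_a-\varepsilon\sum_cp_c+\sqrt{1+\varepsilon}\,z .
$$
The only nonzero entries of $A$ belong to pairs of distinct edges $ac$, $cb$ with a common vertex $c$. They are
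$$
A_{ac,cb}=\big(\sqrt{-1}\,\omega_{ab}-\delta_{a0}\zeta_b-\delta_{b0}\zeta_a\big)\times
\begin{cases}1&\text{if one of the two edges is a loop},\\ 2^{-1/2}&\text{otherwise.}\end{cases}
$$
Only even powers of $\sqrt{-1}$ and $\sqrt{1+\varepsilon}$ survive in the expectations below, so these are real. Finally, let $\zeta_I$ be the vector with entry $\zeta_a$ at $0a$, $a\in I$, and zeros on $\mathcal E$.

**Theorem 2.2.** *For every $N$ and $0\le i\le N$,*
$$
F_i(x)=\frac{c_N}{\sqrt{1+N\alpha}}\int_{y_1<\dots<y_N}
e^{-\frac12\left[|p|^2-\varepsilon(\sum_ap_a)^2\right]}\,\Delta(y)\,\mathcal P_i(x,y)\,dy, \tag{2.4}
$$
*where $c_N^{-1}=2^{N/2}\prod_{a=1}^N\Gamma(a/2)$,*
$$
\mathcal P_0=\mathbb E\det H_\emptyset,\qquad
\mathcal P_N=(\lambda_1\cdots\lambda_N)^{1/2}\,\mathbb E\det H_{\{1,\dots,N\}}\big|_{\zeta=0},
$$
*and, for $0<i<N$,*
$$
\mathcal P_i=\frac{\Gamma(\frac N2)}{2\binom{N-1}{i}\Gamma(\frac{N-i}2)\Gamma(\frac i2+1)}
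\sum_{|I|=i+1}\ \prod_{a\in I}\lambda_a
\int_0^\infty\frac{\tau^{i/2}\,\mathbb E_\tau\{\zeta_I'\operatorname{adj}(H_I)\zeta_I\}}{\prod_{a=1}^N(1+\tau\lambda_a)^{1/2}}\,d\tau. \tag{2.5}
$$
*Here $\operatorname{adj}$ is the adjugate. Under $\mathbb E_\tau$ the $\zeta_a$ are $N(0,(1+\tau\lambda_a)^{-1})$, independent of each other and of $z$ and $\omega$.*

The expectations are Gaussian moments of polynomials, and so are finite sums. The integral over $y$ can also be carried out.

**Theorem 2.3.**

(a) *$F_0$ and $\sigma_1^NF_N$ are polynomials in $x$, $L$, $e^{L}$ and $e^{-L}$, with coefficients depending only on $N$ and $\alpha$. For the Gaussian kernel these coefficients lie in $\mathbb Q(\sqrt2,\sqrt\pi)$.*

(b) *For $0<i<N$ and fixed $\alpha$, each coefficient of $F_i$ is the integral over $0<\tau<\infty$ of an elementary function of $\tau,\sigma_1,\sigma_2$.*

The proof constructs these functions as finite sums of products of Pfaffians of order at most $N+1$. Comparing (2.1) with (2.2) gives the following.

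**Corollary 2.4.** *Whenever (2.1) applies to $M=T\times\mathbb S$, the expected Euler characteristic at any level $u$ is obtained by replacing each $x^n$ on the right of (2.2) by $\beta^{n/2}\mathrm{He}_{n-1}(u)\varphi(u)$.*

The same LKCs determine, through the general GKF, all the expected LKCs of excursion sets of Gaussian-related rotation space fields, such as $\chi^2$ fields.

### 2.5. Comparison with existing results

Theorems 2.1 and 2.2 of [1] concern the two highest powers of $x$ in (2.2). Section 5.4 shows how the integrals of [1] arise from ours.

For $N=2$ and the Gaussian kernel, a shorter version of the calculation in Section 8 gives
$$
\begin{aligned}
8\sqrt\pi\,F_2={}&(\sigma_1^{-2}+\sigma_2^{-2})\big[L(x^5-\tfrac12x^3-x)+4\sqrt\pi\,x^2\big]\\
&+(\sigma_1^{-2}-\sigma_2^{-2})\big[\sqrt{2\pi}\,L(x^4-\tfrac32x^2)-x^5+(\tfrac92+\pi)x^3+(1-\tfrac\pi2)x\big].
\end{aligned}
$$
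Its $x^5$ and $x^4$ terms reproduce the area terms of $\mathcal L_5$ and $\mathcal L_4$ in [1, Section 2.7]. The perimeter term there already involves elliptic integrals, and we do not claim that the quadrature in Theorem 2.3(b) can be removed.

## 3. The Euler characteristic heuristic

The $n$th term of (2.1) has order $u^{n-1}e^{-u^2/2}$. Using only the two leading LKCs therefore leaves a relative error $O(u^{-2})$. By contrast, under the hypotheses of [17], the whole sum differs from $\mathbb P\{\sup_Mf\ge u\}$ by $O(e^{-(1+c)u^2/2})$ for some $c>0$. Corollary 2.4 supplies the whole sum in every dimension.

## 4. Preliminaries to the proofs

We use the commutative algebra $\bigoplus_k\Lambda^k\otimes\Lambda^k$ of double forms [2, Section 7.2]. Every bilinear form $H$, symmetric or not, belongs to it, and
$$
\frac{H^k}{k!}(u_1,\dots,u_k;w_1,\dots,w_k)=\det[H(u_a,w_b)].
$$

Let $M$ be a locally convex stratified subset of a $D$-dimensional manifold with metric $g$. Write $\mathsf R$ for the ambient curvature tensor, signed so that $\mathsf R(Y_1,Y_2;Y_1,Y_2)$ is the sectional curvature of an orthonormal pair. Regard the outward normal cone $N_qM$ as a cone of covectors. For a covector $\xi$ normal to a stratum $\Sigma$, let $\mathsf S_\xi(Y_1,Y_2)=-\xi(\nabla_{Y_1}Y_2)$ be the second fundamental form. The LKCs are [2, Section 10.7]
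$$
\mathcal L_n(M)=\sum_{\Sigma}\ \sum_{0\le 2m\le d-n}\frac{(2\pi)^{-(d-n)/2}}{m!\,(d-n-2m)!}
\int_\Sigma\mathbb E\big\{\operatorname{Tr}^{T_q\Sigma}(\mathsf R^m\mathsf S_Z^{d-n-2m})\,\mathbf 1_{N_qM}(Z)\big\}\,d\mathcal H_d(q), \tag{4.1}
$$
where $d=\dim\Sigma$ and $Z$ is a standard Gaussian normal covector.

It is convenient to take all volumes in a simpler metric.

**Lemma 4.1.** *Let $g_0$ be a second metric, and let $G$ be the matrix of $g$ in a $g_0$-orthonormal basis. Then*
$$
\sum_n\Big(\frac x{\sqrt{2\pi}}\Big)^n\mathcal L_n(M)=\sum_\Sigma\int_\Sigma\int_{N_qM}
\frac{e^{-|\xi|_g^2/2}}{(2\pi)^{D/2}|G|^{1/2}}\;e^{xg+\mathsf S_\xi+\mathsf R}(\mathbf e;\mathbf e)\,d\xi\,dq, \tag{4.2}
$$
*where $d\xi$ and $dq$ are $g_0$-volumes and $\mathbf e$ is a $g_0$-orthonormal basis of $T_q\Sigma$.*

*Proof.* If $\phi$ has degree $d-n$, then $\operatorname{Tr}(g^n\phi)=n!\operatorname{Tr}\phi$ on $T_q\Sigma$. So for $g_0=g$ the claim is (4.1).

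In general, let $G_1$ be the block of $G$ on $T_q\Sigma$. Expressing the $g$-volume of $\Sigma$, the value of the form, and the $g$-volume of the conormal space in terms of $g_0$ produces the factors $|G_1|^{1/2}$, $|G_1|^{-1}$ and $(|G_1|/|G|)^{1/2}$. Their product is $|G|^{-1/2}$. ∎

The unit normal bundle of a compact set of positive reach is a Lipschitz image of the boundary of a small tube, and so has finite measure [7]. By the area formula, all products of distinct principal curvatures are then absolutely integrable over the unit normals of each stratum. Together with the Gaussian factor in (4.2), this justifies the rearrangements of integrals in Section 5.

## 5. Proof of Theorem 2.1

### 5.1. The Riemannian metric

The metric was found in [1]. We derive it in the form needed here. Represent a tangent vector $(\dot t,\dot S)$ at $(t,S)$ by
$$
v=S^{1/2}\dot t,\qquad X=\tfrac12S^{-1/2}\dot S\,S^{-1/2}.
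$$
The law of $f$ is invariant under the affine maps $(t,S)\mapsto(C^{-1}t+b,\,C'SC)$, so we may compute at $(0,I)$. There the variance of the derivative of $f$ is the squared $L^2$ norm of $v'\nabla h+u'X\nabla h+\frac12(\operatorname{Tr}X)h$.

The first term is odd and the other two are even. Averaging over spheres and integrating by parts give, respectively,
$$
\int(u'X\nabla h)^2=\beta\operatorname{Tr}X^2+\tfrac\beta2(\operatorname{Tr}X)^2,\qquad
\int h\,u'X\nabla h=-\tfrac12\operatorname{Tr}X.
$$
Hence $g=\gamma|v|^2+\beta[\operatorname{Tr}X^2+\alpha(\operatorname{Tr}X)^2]$. Taking $X=I$ shows that $\beta N(1+N\alpha)=\|u'\nabla h+Nh/2\|^2$. This is positive, since a nonzero $L^2$ function cannot be homogeneous.

Dividing $g$ by $\beta$ divides $\mathcal L_n$ by $\beta^{n/2}$. Changing the coordinate $t$ to $\sqrt{\gamma/\beta}\,t$ multiplies $\mathcal L_i^E(T)$ by $(\gamma/\beta)^{i/2}$. It is therefore enough to prove (2.2), with $\beta$ and $\gamma$ replaced by $1$, for the metric
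$$
g=|v|^2+\operatorname{Tr}X^2+\alpha(\operatorname{Tr}X)^2,\qquad \alpha>-1/N. \tag{5.1}
$$

For $\alpha>-1/n$, the metric $\operatorname{Tr}X^2+\alpha(\operatorname{Tr}X)^2$ makes $\mathrm{Sym}_n^+$ the product of a line and the symmetric space $SL_n/SO_n$, and $\alpha$ only rescales the line. The following standard facts for $\alpha=0$ (see [15] or [5, Section 2]) thus hold for all such $\alpha$:

- The covariant acceleration of a curve is $\ddot S-\dot SS^{-1}\dot S$.
- The geodesics through $I$ are $r\mapsto e^{2rX}$.
- The curvature tensor is $-\langle[X_1,X_2],[X_3,X_4]\rangle$, in the Hilbert–Schmidt inner product.

### 5.2. The curvature tensor

Index $(N+1)\times(N+1)$ matrices by $0,\dots,N$. With $E_{ab}$ the matrix units, put $e_{aa}=E_{aa}$ and $e_{ab}=(E_{ab}+E_{ba})/\sqrt2$. Identify $(v,X)$ with $Y=\sum_av_ae_{0a}+X$, and define bilinear forms
$$
\Pi(Y_1,Y_2)=v_1'v_2,\qquad \Omega(Y_1,Y_2)=\sqrt2\sum_{0\le a<b\le N}\omega_{ab}[Y_1,Y_2]_{ab}.
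$$

**Lemma 5.1.** *For the metric (5.1), $\;e^{\mathsf R}=\mathbb E\exp\big(\sqrt{-1}\,\Omega+\sqrt{1+\varepsilon}\,z\,\Pi\big)$.*

*Proof.* We first show that
$$
\mathsf R(Y_1,Y_2;Y_3,Y_4)=-\langle[Y_1,Y_2],[Y_3,Y_4]\rangle+\tfrac12(1+\varepsilon)\,\Pi^2(Y_1,Y_2;Y_3,Y_4). \tag{5.2}
$$
For $\alpha=0$ this is, after rescaling, Skovgaard's curvature tensor of the normal family [15], in the form given in [5, Theorem A]. As in [5], we use the embedding of Calvo and Oller [4], which here reads
$$
(t,S)\mapsto\widetilde S=\begin{pmatrix}1+2t'St&\sqrt2\,t'S\\ \sqrt2\,St&S\end{pmatrix}.
$$

Suppose that $\alpha>-1/(N+1)$, and give $\mathrm{Sym}_{N+1}^+$ the metric above with the same $\alpha$. The embedding turns affine maps into congruences, and at $(0,I)$ it sends $(v,X)$ to $Y$. It is therefore isometric.

Its image is a level set of $\Psi=-\frac12(\widetilde S^{-1})_{00}$. Differentiating along $e^{2rY}$ gives $d\Psi(Y)=Y_{00}$ and, for tangent $Y$,
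$$
\nabla^2\Psi(Y,Y)=-2(Y^2)_{00}=-|v|^2 .
$$
Also $|d\Psi|^2=1-\alpha/(1+(N+1)\alpha)=1/(1+\varepsilon)$. The second fundamental form of the image is thus $\pm\sqrt{1+\varepsilon}\,\Pi$, and (5.2) is the Gauss equation. Both sides of (5.2) are rational in $\alpha$, so it holds for all $\alpha>-1/N$.

Next, $\mathbb E\,\Omega(Y_1,Y_2)\Omega(Y_3,Y_4)=\langle[Y_1,Y_2],[Y_3,Y_4]\rangle$. By the Jacobi identity,
$$
\begin{aligned}
\tfrac12\mathbb E\,\Omega^2(Y_1,Y_2;Y_3,Y_4)&=\langle[Y_1,Y_3],[Y_2,Y_4]\rangle-\langle[Y_1,Y_4],[Y_2,Y_3]\rangle\\
&=\langle[Y_1,Y_2],[Y_3,Y_4]\rangle .
\end{aligned} \tag{5.3}
$$
A centred Gaussian element $U$ of a commutative algebra satisfies $\mathbb Ee^U=e^{\mathbb EU^2/2}$. Together with (5.2) and (5.3), this proves the lemma. ∎

### 5.3. The second fundamental forms

Take $g_0=|\dot t|^2+\operatorname{Tr}X^2$, which is a product metric. Write a covector as $\xi=\eta'\dot t+\operatorname{Tr}(PX)$ with $P$ symmetric. Its $g$-dual vector is $(v,X)=(\zeta,P^\sharp)$, where
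$$
\zeta=S^{-1/2}\eta,\qquad P^\sharp=P-\varepsilon(\operatorname{Tr}P)I.
$$
Since $|G|=(1+N\alpha)|S|$, the Gaussian factor in (4.2) is $\varphi_S(\eta)\psi(P)$, where $\varphi_S$ is the $N(0,S)$ density and
$$
\psi(P)=(2\pi)^{-K/2}(1+N\alpha)^{-1/2}\,e^{-\frac12[\operatorname{Tr}P^2-\varepsilon(\operatorname{Tr}P)^2]}.
$$

The derivative of $\dot t_1'S\dot t_2$ in the direction $X$ is $2v_1'Xv_2$. For constant fields $\dot t_1,\dot t_2$, Koszul's formula therefore gives
$$
g(\nabla_{\dot t_1}\dot t_2,X)=-v_1'Xv_2,\qquad
g(\nabla_X\dot t_1,\dot t_2)=g(\nabla_{\dot t_1}X,\dot t_2)=v_1'Xv_2 .
$$
These are the only components in which the connections of $g$ and $g_0$ differ.

Let $\mathsf C_\eta$ be the Euclidean second fundamental form of a stratum of $T$, and $\mathsf S_P^B$ that of a stratum $\Sigma$ of $B$ in $\mathrm{Sym}_N^+$. On the product of these strata, the last display and Lemma 5.1 give
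$$
e^{xg+\mathsf S_\xi+\mathsf R}(\mathbf e;\mathbf e)=\mathbb E\det\big((\mathsf C_\eta\oplus0)+H\big), \tag{5.4}
$$
where the determinant is taken in the basis $\mathbf e$, and $H$ is the bilinear form on $\mathbb R^N\oplus T_S\Sigma$ given by
$$
\begin{aligned}
H(Y_1,Y_2)={}&x\,g(Y_1,Y_2)+\mathsf S_P^B(X_1,X_2)+v_1'\big(P^\sharp+\sqrt{1+\varepsilon}\,zI\big)v_2\\
&-\zeta'(X_1v_2+X_2v_1)+\sqrt{-1}\,\Omega(Y_1,Y_2).
\end{aligned} \tag{5.5}
$$
Note that $H$ depends on neither $t$ nor $T$.

### 5.4. Separating $T$ from $B$

For a subspace $V\subset\mathbb R^N$ of $\dot t$-directions, let $\det H[V]$ be the determinant of $H$ on $V\oplus T_S\Sigma$ in a $g_0$-orthonormal basis. For $\eta\perp V$ put
$$
J(\eta,V)=\sum_{\Sigma\subset B}\int_\Sigma\int_{N_SB}\varphi_S(\eta)\,\psi(P)\,\mathbb E\det H[V]\,dP\,dS .
$$
The map $(t,S)\mapsto(Qt,QSQ')$ preserves $g$, $g_0$ and the strata of $B$. Hence $J(Q\eta,QV)=J(\eta,V)$. It follows that $J(\eta,V)=J_i(|\eta|)$, where $i=\dim V$.

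On an $l$-dimensional stratum of $T$, diagonalize $\mathsf C_\eta$ and expand (5.4) in its eigenvalues. The coefficient of a product of $l-i$ of them is $\mathbb E\det H[V]$, where $V\perp\eta$ is spanned by the remaining $i$ eigenvectors. Normal cones of products are products of normal cones, so the right side of (4.2) equals
$$
\sum_i\sum_{l\ge i}\int_{\partial_lT}\int_{N_tT}\operatorname{detr}_{l-i}(\mathsf C_\eta)\,J_i(|\eta|)\,d\eta\,dt .
$$
Here $\partial_lT$ is the union of the $l$-dimensional strata, and $\operatorname{detr}_k$ is the $k$th elementary symmetric function of the eigenvalues.

Strata with $l=N$ have $\eta=0$ and contribute only to $i=N$. For $l<N$, pass to polar coordinates in $\eta$. The radial integral is $\int_0^\infty r^{N-i-1}J_i(r)\,dr$, which does not depend on $l$. The $i$th summand is therefore
$$
a_i(T)\int_{\mathbb R^{N-i}}J_i(|\eta|)\,d\eta,
$$
with $a_i(T)$ independent of the function $J_i$.

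Applying (4.2) to $T$ alone, in the Euclidean metric, gives the same sum with $J_i(r)=x^i(2\pi)^{-N/2}e^{-r^2/2}$. This function has integral $(x/\sqrt{2\pi})^i$ over $\mathbb R^{N-i}$. Comparing powers of $x$ shows that $a_i(T)=\mathcal L_i^E(T)$.

Finally, average over $V$ with respect to the invariant probability measure $dV$ on $i$-dimensional subspaces. We obtain (2.2) with
$$
F_i(x;B)=\sum_{\Sigma\subset B}\int_\Sigma\int_{N_SB}\psi(P)\,\mathcal P_i(S,P)\,dP\,dS, \tag{5.6}
$$
$$
\mathcal P_i(S,P)=(2\pi)^{i/2}\int\!\!\int_{V^\perp}\varphi_S(\eta)\,\mathbb E\det H[V]\,d\eta\,dV. \tag{5.7}
$$
The remaining claims are immediate from these formulae. ∎

Since $(2\pi)^{i/2}\int_{V^\perp}\varphi_S=\det(S|_V)^{-1/2}$, the leading coefficient of $\mathcal P_i$ is $\det(g|_{T_S\Sigma})$ times $\int\det(S|_V)^{1/2}dV$. This last integral is the function $\mathcal R_i(S)$ of [1].

## 6. Proof of Theorem 2.2

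We evaluate (5.6)–(5.7) for $B=\mathbb S$. Euclidean counterparts of the first two steps appear in [3, 9] for the semidefinite cone and in [12] for spectral convex sets.

### 6.1. The normal bundle

Let $S=\operatorname{diag}(\lambda_a)$, $\lambda_a=e^{2s_a}$, have its first $j$ eigenvalues equal to $\sigma_2^{-2}$, its last $k$ equal to $\sigma_1^{-2}$, and the others strictly between. The tangent space of its stratum consists of the $X$ whose first $j\times j$ and last $k\times k$ diagonal blocks vanish. It has the $g_0$-orthonormal basis $\{e_{ab}:ab\in\mathcal E\}$. The normal cone consists of the $P$ supported on these two blocks that are negative semidefinite on the first and positive semidefinite on the last.

Consequently, almost every pair $(S,P)$ over this stratum has the form
$$
S=Q\operatorname{diag}(e^{2s_a})Q',\qquad P=Q\operatorname{diag}(p_a)Q',
$$
where $y=s+p$ is strictly increasing and $Q$ is unique up to the signs of its columns. Call the set of these $y$ the *cell* $(j,k)$. Up to a null set, the cells partition $\{y_1<\dots<y_N\}$.

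At $Q=I$, an infinitesimal rotation $\Theta$ produces $X_{ab}=\Theta_{ab}\sinh(s_b-s_a)$. Rotations within the two blocks fix $S$ and move $P$ by $\dot P_{ab}=\Theta_{ab}(p_b-p_a)$. The Jacobian is block triangular, and
$$
dP\,dS=v_N\,\Delta(y)\,dy\,dQ .
$$
Here $dQ$ is Haar probability measure, and $v_N$ is the same constant as in the expression $v_N\prod_{a<b}(y_b-y_a)\,dy\,dQ$ for Hilbert–Schmidt volume on symmetric matrices. Mehta's integral [10] states that
$$
\int_{y_1<\dots<y_N}e^{-|y|^2/2}\prod_{a<b}(y_b-y_a)\,dy=c_N^{-1}.
$$
Since the standard Gaussian measure on symmetric matrices has mass one, $(2\pi)^{-K/2}v_N=c_N$.

The integrand in (5.6) does not depend on $Q$. This proves (2.4), with $\mathcal P_i$ given by (5.7) at diagonal $S$ and $P$.

### 6.2. The matrix of $H$

Take a curve through $S$ within its stratum, and let $a$ be an index in one of the two blocks. Along the curve, $S(r)-\lambda_aI$ has constant rank, so its Schur complement on that block vanishes. Differentiating twice gives
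$$
\ddot S_{aa}=2\sum_{b:\lambda_b\ne\lambda_a}\frac{\dot S_{ab}^2}{\lambda_b-\lambda_a}.
$$
Since $\dot S_{ab}^2=4\lambda_a\lambda_bX_{ab}^2$, the $aa$ entry of the covariant acceleration, normalized as $X$ is, equals
$$
\frac{(\ddot S-\dot SS^{-1}\dot S)_{aa}}{2\lambda_a}
=2\sum_{b:\lambda_b\ne\lambda_a}X_{ab}^2\,\frac{\lambda_b+\lambda_a}{\lambda_b-\lambda_a}
=2\sum_{b:s_b\ne s_a}X_{ab}^2\coth(s_b-s_a).
$$
Pairing with $-P$ gives
$$
\mathsf S_P^{\mathbb S}(X,X)=\sum_{a<b:\ s_a\ne s_b}2X_{ab}^2\,(p_b-p_a)\coth(s_b-s_a).
$$
Thus $\mathsf S_P^{\mathbb S}$ is diagonal in the basis $(e_{ab})$, and the first line of (5.5) has matrix $\operatorname{diag}(d_e)+\alpha x\,\ell\ell'$.

For distinct $a,b,c$,
$$
[e_{ac},e_{cb}]=\tfrac12(E_{ab}-E_{ba}),\qquad [e_{aa},e_{ab}]=\tfrac1{\sqrt2}(E_{ab}-E_{ba}),
$$
and disjoint edges commute. The $\zeta$ term of (5.5) is symmetric. It takes the value $-\zeta_b/\sqrt2$ on $(e_{0c},e_{cb})$ and $-\zeta_c$ on $(e_{0c},e_{cc})$. So the second line of (5.5) has matrix $A$, and $H_I$ in (2.3) is the matrix of $H$ on $\{e_{ab}:ab\in\mathcal E_I\}$.

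The $g_0$-unit vector in the $a$th spatial direction is $\lambda_a^{1/2}e_{0a}$. The formulae for $\mathcal P_0$ and $\mathcal P_N$ now follow from (5.7). In the first case $H[0]$ does not involve $\eta$. In the second $\eta=0$, and the prefactor is $|S|^{-1/2}|S|$.

### 6.3. The average over subspaces

Let $0<i<N$. By polar coordinates and invariance, any integrable $\phi$ satisfies
$$
\int\!\!\int_{V^\perp}\phi(\eta,V)\,d\eta\,dV
=\frac{\Gamma(\frac N2)}{\pi^{i/2}\Gamma(\frac{N-i}2)}\int_{\mathbb R^N}|\eta|^{-i}\operatorname*{avg}_{V\perp\eta}\phi(\eta,V)\,d\eta. \tag{6.1}
$$

To compute the inner average, add $r\,\dot t_1'\dot t_2$ to $H$ and call the result $H^r$. We find the coefficient of $r^{N-1-i}$ in $\det H^r[\eta^\perp]$ in two ways.

First, expand in an orthonormal basis of $\eta^\perp$ and average over such bases. The coefficient is $\binom{N-1}i\operatorname{avg}_{V\perp\eta}\det H[V]$.

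Second, in a $g_0$-orthonormal basis of $\mathbb R^N\oplus T_S\Sigma$, with $\eta$ padded by zeros,
$$
|\eta|^2\det H^r[\eta^\perp]=\eta'\operatorname{adj}(H^r)\eta=-\det\begin{pmatrix}0&\eta'\\ \eta&H^r\end{pmatrix}.
$$
Use the coordinate basis of $\mathbb R^N$ and expand in $r$. In each resulting minor, remove a factor $\lambda_a^{1/2}$ from the $a$th spatial row and column, recalling that $\eta_a=\lambda_a^{1/2}\zeta_a$. Comparing the two coefficients gives
$$
\binom{N-1}{i}\operatorname*{avg}_{V\perp\eta}\det H[V]
=|\eta|^{-2}\sum_{|I|=i+1}\ \prod_{a\in I}\lambda_a\ \zeta_I'\operatorname{adj}(H_I)\zeta_I. \tag{6.2}
$$

Insert (6.1) and (6.2) into (5.7). Under $\varphi_S(\eta)\,d\eta$ the vector $\zeta$ is standard normal. As in the computation of the intrinsic volumes of ellipsoids in [8], write
$$
|\eta|^{-i-2}=\frac{2^{-i/2-1}}{\Gamma(\frac i2+1)}\int_0^\infty\tau^{i/2}e^{-\tau\sum_a\lambda_a\zeta_a^2/2}\,d\tau .
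$$
The exponential changes the variance of $\zeta_a$ to $(1+\tau\lambda_a)^{-1}$ and contributes the factor $\prod_a(1+\tau\lambda_a)^{-1/2}$. Fubini's theorem applies because the integrand is $O(|\zeta|^{-i})$ near $0$ and $i<N$. Collecting constants gives (2.5). ∎

## 7. Proof of Theorem 2.3

### 7.1. An expansion over graphs

For a graph $G$, let $\operatorname{Pf}_G(\omega)$ be the Pfaffian of the matrix of $\Omega$ on $\{e_{ab}:ab\in G\}$. If $|G|$ is odd, first border this matrix antisymmetrically by the indicator vector of the loops. The terms of $\operatorname{Pf}_G$ correspond to partitions of $G$ into pairs of adjacent edges, with one loop left over in the odd case. In multi-index notation, write
$$
\operatorname{Pf}_G(\omega)=\sum_\nu c_\nu\omega^\nu,\qquad w(G)=\sum_\nu\nu!\,c_\nu^2 .
$$
All terms of $\operatorname{Pf}_G$ carry the same power of $\sqrt2$, so $w(G)$ is rational.

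**Lemma 7.1.** *For $\zeta=0$,*
$$
\mathbb E\det H_I=\sum_{G\subset\mathcal E_I}(-1)^{\lfloor|G|/2\rfloor}(\alpha x)^{|G|\bmod2}\,w(G)\ \mathbb E\prod_{e\in\mathcal E_I\setminus G}d_e. \tag{7.1}
$$

*Proof.* Expand the determinant in the $d_e$, which are independent of $\omega$. The coefficient of $\prod_{e\notin G}d_e$ is the principal minor on $G$ of $\alpha x\,\ell\ell'+\sqrt{-1}\,\Omega$.

Write $\Omega=\sum\omega_{ab}\Omega_{ab}$ and regard each $\Omega_{ab}$ as a 2-form. Then (5.3) says that $\frac12\mathbb E\Omega^2=\sum\Omega_{ab}\otimes\Omega_{ab}$. The expected minor is therefore the value, on the basis vectors of $G$, of
$$
\exp\Big(\alpha x\,\ell\otimes\ell-\sum\Omega_{ab}\otimes\Omega_{ab}\Big)
=(1+\alpha x\,\ell\otimes\ell)\sum_\nu\frac{(-1)^{|\nu|}}{\nu!}\,\Omega^{\wedge\nu}\otimes\Omega^{\wedge\nu},
$$
where $\Omega^{\wedge\nu}=\bigwedge\Omega_{ab}^{\wedge\nu_{ab}}$. On these vectors $\Omega^{\wedge\nu}$, or $\ell\wedge\Omega^{\wedge\nu}$ in the odd case, takes the value $\pm\nu!\,c_\nu$. ∎

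### 7.2. Integration over the eigenvalues

We use de Bruijn's formula [6], which was applied to the volume form of $\mathrm{Sym}_N^+$ in [11]. For integrable functions on an interval and even $n$, it states that
$$
\int_{y_1<\dots<y_n}\det[\phi_k(y_l)]\,dy=\operatorname{Pf}\Big[\iint\operatorname{sgn}(y'-y)\,\phi_k(y)\phi_l(y')\,dy\,dy'\Big]_{k,l}. \tag{7.2}
$$
For odd $n$ the matrix is bordered by the integrals $\int\phi_k$.

Fix a cell and, if $0<i<N$, a value of $\tau$. The variables form three groups: the negative $p_a$, the free $s_a$ and the positive $p_a$. The determinants and adjugates in Theorem 2.2 are affine in each $d_{ab}$, so $\Delta$ clears every denominator coming from a $\coth$. Apart from the Gaussian weight, the integrand is thus a finite sum of products of functions of one variable.

Relabelling within a group leaves $\mathcal P_i$ unchanged, as well as its integrand in (2.5), while $\Delta$ is alternating. We may therefore antisymmetrize each product within each group. The integrand becomes a finite sum of terms, each a polynomial in $p$ times a determinant in the free variables.

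The integrals over $p$ are Gaussian moments on fixed cones, so they depend only on $N$ and $\alpha$. When $\alpha=0$ they factor into two Pfaffians by (7.2), and polar coordinates show that the entries lie in $\mathbb Q(\sqrt2,\sqrt\pi)$. It remains to apply (7.2) to the free variables.

*Part (a).* For $i=0$ and $i=N$, the functions $\phi_k$ are of the form $e^{ns}$ with $n\in\mathbb Z$. The Pfaffian entries are then polynomials in $\sigma_1^{\pm1}$, $\sigma_2^{\pm1}$ and $L$ with rational coefficients. Multiplying both scale limits by $c$ multiplies $F_i$ by $c^{-i}$, so we may take $\sigma_1=1$. This gives the first assertion. The second follows because the weights in (7.1) are rational.

*Part (b).* In the variable $\lambda=e^{2s}$, the differentials $\phi_k\,ds$ have the form
$$
\lambda^{n-(N+1)/2}(1+\tau\lambda)^{-m-1/2}\,d\lambda,\qquad m,n\in\mathbb Z .
$$
Let $\mathcal A=\mathbb R(\tau)[\lambda^{\pm1},(1+\tau\lambda)^{-1}]$, and put
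$$
\rho=\sqrt{1+\tau\lambda},\quad\vartheta=\frac{d\lambda}{\lambda\rho}\quad(N\text{ odd});\qquad
\rho=\sqrt{\lambda(1+\tau\lambda)},\quad\vartheta=\frac{d\lambda}{\rho}\quad(N\text{ even}).
$$
Each of our differentials is $R\,d\lambda/\rho$ with $R\in\mathcal A$. Expand $R$ in partial fractions and subtract multiples of $d(\lambda^n\rho)$ and $d((1+\tau\lambda)^n\rho)$. This reduces the differential to $c\,\vartheta+d(R_1\rho)$, with $c\in\mathbb R(\tau)$ and $R_1\in\mathcal A$.

A primitive $\Lambda$ of $\vartheta$ is elementary. So every $\phi_k$ has an elementary primitive $\Phi_k=c_k\Lambda+R_k\rho+\text{const}$, which we take to vanish at the left endpoint. The Pfaffian entries are $\int(\Phi_k\,d\Phi_l-\Phi_l\,d\Phi_k)$. Apart from single integrals, they involve only
$$
\int\Lambda\,d\Lambda,\qquad \int R\rho\,\vartheta,\qquad
\int\Lambda\,d(R\rho)=\Lambda R\rho-\int R\rho\,\vartheta,\qquad \int R_k\rho\,d(R_l\rho).
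$$
The first is $\Lambda^2/2$. The others reduce to integrals of elements of $\mathcal A$, which are elementary. This proves (b). ∎

## 8. Three-dimensional fields

Take $N=3$ and the Gaussian kernel. We evaluate $F_3$, which gives the coefficient of the volume $|T|$ in each of $\mathcal L_1,\dots,\mathcal L_9$. We do not tabulate the boundary terms $F_0,F_1,F_2$, which are given by Theorem 2.2.

### 8.1. The volume term

Put $\mu=\sqrt{\pi/2}$ and $U_k=\sigma_1^{-k}\sigma_2^{k-3}$. A bar denotes the formal substitution $U_k\mapsto U_{3-k}$, $L\mapsto-L$, $\mu\mapsto-\mu$. In the tables, a row stands for the sum of its entries multiplied by the column headings. All decimals are exact.

**Corollary 8.1.** *For $N=3$ and the Gaussian kernel,*
$$
F_3=\frac{\Xi+\overline\Xi}{48\sqrt2\,\pi},\qquad \Xi=a_4U_4+(a_3+a_LL)U_3+a_2U_2,
$$
*where*

| | $1$ | $\mu$ | $\sqrt2\mu$ | $\mu^2$ | $\sqrt2\mu^2$ |
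|---|---|---|---|---|---|
| $a_4$ | $x^9+5x^7-11.5x^5+3.5x^3-3x$ | $5x^8-18x^6+35x^4$ | $12x^6-24x^4-3x^2$ | $4x^7-20x^5+22x^3+2x$ | $12x^5-12x^3-3x$ |
| $a_3$ | $3x^9-33x^7+61.5x^5+22.5x^3-9x$ | $x^8-18x^6+43x^4$ | $-28x^6+112x^4-37x^2$ | $-12x^7+36x^5-30x^3-6x$ | $12x^5+12x^3+9x$ |
| $a_2$ | $-4x^9+28x^7-50x^5-26x^3+12x$ | $-4x^8+8x^4$ | $24x^6-72x^4+30x^2$ | $8x^7-16x^5+8x^3+4x$ | $-24x^5+48x^3-6x$ |
| $a_L$ | $-4x^9+12x^7+30x^5-78x^3+12x$ | $-12x^8+72x^6-108x^4+24x^2$ | $0$ | $0$ | $0$ |

*The coefficient of $|T|$ in the expected Euler characteristic at level $u$ is $(2\pi)^{-3/2}F_3$, with $x^n$ replaced by $2^{-n/2}\mathrm{He}_{n-1}(u)\varphi(u)$.*

The next two subsections prove this.

### 8.2. The integrand

Since $\alpha=0$, only graphs of even size contribute to (7.1). Call the four vertices $a,b,c,d$ in any order. Expanding the Pfaffians gives the following nonzero weights, up to relabelling.

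| Loops | Remaining edges and $w(G)$ |
|---|---|
| none | empty: $1$; two adjacent edges: $\frac12$; 4-cycle: $1$; triangle with a pendant edge: $\frac12$; $K_4$: $2$ |
| $a$ | one edge at $a$: $1$; triangle through $a$: $2$; spanning star centred at $a$: $\frac32$; other spanning trees: $\frac12$; $K_4-ab$: $\frac32$; $K_4-cd$: $\frac72$ |
| $a,b$ | an edge at $a$ and another at $b$: $1$; 4-cycle: $1$; $K_4-\{ac,bc\}$: $1$; $K_4$ minus two edges at $a$: $2$; $K_4-\{ac,cd\}$: $3$; $K_4$: $10$ |
| $a,b,c$ | spanning tree: $1$; $K_4$ minus an edge: $5$ |

Group the terms of (7.1) according to the set $J$ of vertices at which $G$ has loops. If there are $m$ free indices, then
$$
\mathbb E\det H_{\{1,2,3\}}=\sum_{J\text{ free}}x^{m-|J|}Q_J .
$$
Write $D_1=d_{23}$, $D_2=d_{13}$, $D_3=d_{12}$ and $q_a=x+p_a$. Let $\mathsf e_k$ be the elementary symmetric functions of the $q_a$. Averaging over $z$ gives
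$$
\begin{aligned}
Q_\emptyset={}&D_1D_2D_3(\mathsf e_3+\tfrac12\mathsf e_1)-\tfrac12\sum_{\rm cyclic}\big[D_2D_3(q_1q_2+q_1q_3+1)+D_1(\mathsf e_3-q_1)\big]+\tfrac12(\mathsf e_2-1),\\
Q_1={}&-D_1D_2D_3(q_2q_3+\tfrac12)-D_1(D_2+D_3)(\mathsf e_3+\tfrac12\mathsf e_1)+\tfrac32D_1(D_2q_3+D_3q_2)\\
&+\tfrac12D_2D_3(q_2+q_3)+\tfrac12(D_1+D_2+D_3)\mathsf e_2+D_1(q_2q_3-1)+2\mathsf e_3+2q_1-\tfrac32\mathsf e_1,\\
Q_{12}={}&D_1D_2(3xq_3+1)+2(D_1+D_2)\big[(x^2-1)q_3-x\big]+(x^3-6x)q_3-3x^2+3,\\
Q_{123}={}&-16x^3+21x .
\end{aligned}
$$
In the last two we used $p_a=0$ for free $a$. The other $Q_J$ follow by symmetry. If an edge is absent from $\mathcal E$, one takes the coefficient of the corresponding $D_a$.

### 8.3. The contributions of the cells

We need the moments $\int_0^\infty p^ne^{-p^2/2}dp=\mu,1,\mu,2$ for $n=0,1,2,3$. We also need $I_{kl}=\iint_{0<p<q}(p^kq^l-p^lq^k)e^{-(p^2+q^2)/2}\,dp\,dq$, whose values are
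$$
I_{01}=(\sqrt2-1)\mu,\quad I_{02}=I_{13}=1,\quad I_{12}=(1-\tfrac{\sqrt2}2)\mu,\quad
I_{03}=(\tfrac{5\sqrt2}2-2)\mu,\quad I_{23}=(\tfrac{7\sqrt2}4-2)\mu .
$$

Let $C_{jk}$ be $8$ times the integral in (2.4) over the cell $(j,k)$. Since $c_3=1/(\sqrt2\,\pi)$, we have $F_3=\sum C_{jk}/(8\sqrt2\,\pi)$. The substitution $p\mapsto-p$ and the parity in $\mu$ of the moments show that $C_{kj}=\overline{C_{jk}}$. Integrating the exponentials in the free variables gives
$$
\begin{aligned}
C_{00}&=b_0\big[\tfrac16(U_4+U_{-1})+\tfrac12(U_3+U_0)-\tfrac23(U_2+U_1)-\tfrac23L(U_3-U_0)\big],\\
C_{01}&=b_1(U_4-U_2-2LU_3)+\tfrac13b_2(U_4-2U_3+2U_1-U_0)+\tfrac16b_3(U_3-2U_2+2U_0-U_{-1}),\\
C_{02}&=2b_4(U_4-U_3)+4b_5(U_3-U_2)+\tfrac23b_6(U_3-U_0),\\
C_{11}&=C_*+\overline{C_*},\qquad C_*=b_7(U_4-U_3)-b_8(U_3-U_2)-\tfrac13b_9(U_4-U_1)-2\mu U_2,\\
C_{12}&=2b_{10}U_4+4b_{11}U_2+2b_{12}U_0,\qquad C_{03}=4b_{13}U_3,
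\end{aligned}
$$
where $b_0=x^9-12x^7+49.5x^5-75x^3+30x$ and

| | $1$ | $\mu$ | $\sqrt2\mu$ | $\mu^2$ | $\sqrt2\mu^2$ |
|---|---|---|---|---|---|
| $b_1$ | $3x^7-19x^5+31.5x^3-11x$ | $x^8-6x^6+9x^4-2x^2$ | $0$ | $0$ | $0$ |
| $b_2$ | $-x^7+11x^5-32.5x^3+23x$ | $-x^8+10x^6-29x^4+25x^2-2$ | $0$ | $0$ | $0$ |
| $b_3$ | $-x^7+5x^5-2.5x^3+5x$ | $x^8-10x^6+35x^4-42x^2+8$ | $0$ | $0$ | $0$ |
| $b_4$ | $2x^5-4x^3-1.5x$ | $-x^6+5x^4-4x^2$ | $x^6-3x^4-0.25x^2+0.25$ | $0$ | $0$ |
| $b_5$ | $-x^5+5.5x^3-3x$ | $x^6-4x^4+4.5x^2-1$ | $-x^6+4x^4-2.25x^2+0.25$ | $0$ | $0$ |
| $b_6$ | $-3x^3+5.5x$ | $-x^6+7x^4-11x^2+8$ | $x^6-7x^4+10.75x^2-6.75$ | $0$ | $0$ |
| $b_7$ | $2x^5-2x^3+3x$ | $4x^6-16x^4+18x^2-3$ | $0$ | $x^7-4x^5+3.5x^3$ | $0$ |
| $b_8$ | $-4x^5+12x^3-8x$ | $2x^6-10x^4+8x^2$ | $0$ | $x^7-4x^5+3.5x^3$ | $0$ |
| $b_9$ | $-2x$ | $2x^6-14x^4+22x^2-16$ | $0$ | $x^7-8x^5+17.5x^3-10x$ | $0$ |
| $b_{10}$ | $x^3-x$ | $x^4-x^2-1.5$ | $x^4-0.25$ | $-x^5+3x^3-1.5x$ | $x^5-x^3-0.25x$ |
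| $b_{11}$ | $2x^3-1.5x$ | $-2x^4+4.5x^2-1.5$ | $x^4-x^2+0.25$ | $x^5-2x^3+x$ | $-x^5+2x^3-0.25x$ |
| $b_{12}$ | $-x^3+2x$ | $3x^4-4x^2+2.5$ | $-3x^4+4x^2-2.25$ | $-x^5+x^3-0.5x$ | $x^5-x^3+0.75x$ |
| $b_{13}$ | $-2x^3+x$ | $2x^2-1$ | $-x^2+1$ | $0$ | $x^3$ |

Summing over the ten cells gives $6\sum C_{jk}=\Xi+\overline\Xi$, which proves Corollary 8.1. ∎

Two identities provide checks. First, the constant terms cancel, so $F_3(0)=0$, as is required by $\mathcal L_0(T\times\mathbb S)=\chi(T)$. Second, when $\sigma_1=\sigma_2=\sigma$ the formula collapses to $F_3=\sigma^{-3}x^3$, the value for a single isotropic filter.
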